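\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\qed}{\ \rule[-1pt]{4pt}{8pt}\par\vspace{2ex}}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\qed}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\qed}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}

\begin{center}
{\large\textbf{OPTIMAL ACCURACY AND DIVERGENCE}}\\[1ex]
{\large\textbf{OF THE FRASER--ROUSSEL ITERATION}}\\[1ex]
{\large\textbf{FOR SLOW MANIFOLDS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\paragraph{Abstract.}
The iterative method of Fraser and Roussel approximates the slow manifold
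of a fast-slow system. Kaper and Kaper showed that each step gains one
power of the small parameter $\eps$. For analytic systems, an accuracy
$\cO(\e^{-c/\eps})$ with some $c>0$ has since been established. We
determine the optimal constant $c$ and, for the planar systems for which
the method was designed, show that convergence is exceptional.

Let $R$ be the distance, in complex time, from a point of the critical
manifold to the nearest singularity of the reduced flow, with time weighted
by the smallest modulus of a fast eigenvalue. In any dimension, the
invariance defect after $\ell$ steps is at most
$(\eps\ell/\e R)^\ell\e^{o(1/\eps)}$, as long as $\eps\ell$ stays below
$\e R$. For attracting manifolds with real fast eigenvalues, the same bound
holds for the distance to the slow manifold. If the singularity is genuine,
a matching lower bound holds for all $\eps$ outside a set of density zero.
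The best accuracy in this range is then $\e^{-(R+o(1))/\eps}$.

For planar polynomial systems that are linear in the fast variable,
convergence at one point off the slow nullcline forces the limit to be a
rational function. It follows that, for the Michaelis--Menten--Henri and
Lindemann mechanisms, the iteration fails to converge to the slow manifold
at every positive concentration and for all parameter values.

\noindent\textbf{AMS Classification (MSC2020).}
Primary: 34E15, 34M60. Secondary: 80A30, 92C45, 34C45.
\end{small}

\section{Introduction and Summary of Results}

A reaction mechanism with two widely separated time scales can be written as
\begin{equation}\label{sys}
 \dot y=f(y,z,\eps),\qquad \eps\dot z=g(y,z,\eps),
\end{equation}
with $m$ slow variables $y$ and $n$ fast variables $z$. Reduction methods
seek a slow manifold $z=h_\eps(y)$. The method of Fraser and
Roussel~\cite{F88,RF90} starts from the quasi-steady-state approximation
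$\ph_0=h_0$, defined by $g(y,h_0(y),0)=0$, and solves successively
\begin{equation}\label{iter}
 g(y,\ph_\ell,\eps)=\eps\,(D\ph_{\ell-1})\,f(y,\ph_\ell,\eps),
 \qquad \ell=1,2,\ldots.
\end{equation}

Kaper and Kaper~\cite{KK} compared this method with the method of intrinsic
low-dimensional manifolds (ILDMs). They proved that the ILDM has, in
general, an error of order $\eps^2$, whereas
$\ph_\ell-h_\eps=\cO(\eps^{\ell+1})$ for each fixed $\ell$. For analytic
systems, Neishtadt~\cite{N87} had obtained exponentially accurate manifolds
by a related scheme. Following a proposal of MacKay~\cite{M04}, Kristiansen
and Wulff~\cite{KW} proved that $\cO(1/\eps)$ steps of Eq.~(\ref{iter})
reduce the invariance defect to $\cO(\e^{-c/\eps})$; see also
Ref.~\cite{KBS}. Their constant $c$ comes from Cauchy estimates. Linear
examples show that the exponential form cannot be improved, but the best
constant for a given nonlinear system was not identified.

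Less is known about the limit $\ell\to\infty$ at fixed $\eps$.
Instabilities have been observed, and modifications have been proposed to
suppress them~\cite{R97,DS}. For the Michaelis--Menten--Henri (MMH)
mechanism, Calder and Siegel~\cite[Section~9]{CS08} list convergence as an
open question and report that it depends on the parameters and the initial
function.

The present article addresses both issues. The key quantity is a distance
$R$ to the singularities of the reduced flow, defined in
Section~\ref{s-sys}. Our conclusions are as follows.
\begin{description}
\item[Upper Bound.] For any analytic system, in any dimension, and any
$r<R$ and $0<\theta<1$, we have
$\ph_\ell-\ph_{\ell-1}=\cO(\eps\theta^\ell)$ uniformly for
$\ell\le\e\theta r/\eps$ (Theorem~\ref{t-upper}). The choice
$\theta=1/\e$ shows that every $c<R$ is admissible. A corresponding bound
holds for $\ph_\ell-h_\eps$ (Theorem~\ref{t-dist}).
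\item[Lower Bound.] Under a nondegeneracy condition, the error is at least
$(\eps\ell/\e R)^\ell\e^{-o(1/\eps)}$ for all $\ell$ with $\eps\ell$
bounded below $\e R$, and for all $\eps$ outside a set of density zero
(Theorem~\ref{t-lower}). Thus no stopping rule in this range achieves a
constant $c>R$.
\item[Convergence.] For a planar polynomial system that is linear in $z$,
the iteration can converge to a trajectory, even at a single nonequilibrium
point, only if that trajectory is the graph of a rational function
(Theorem~\ref{t-rigid}). Here $\eps$ need not be small.
\item[MMH Mechanism.] The distance $R$ is explicit, and the iteration
converges to the slow manifold at no positive concentration, whatever the
parameters and the rational initial function (Theorem~\ref{t-MMH}). This
answers the question of Calder and Siegel in the negative for such initial
functions.
\end{description}

\begin{remark}
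That a weighted complex distance should govern optimal truncation is
familiar from the formal work of Dingle~\cite{D73} and Berry~\cite{B87}. It
has been proved for linear two-level adiabatic problems~\cite{HJ,BT}. Our
upper bound uses Neishtadt's shrinking domains; the sharp constant comes
from estimating many steps at once. The lower bound uses subharmonic
functions, as in the classical theory of overconvergence. The last part of
the proof of Theorem~\ref{t-rigid} is an elementary case of Malmquist's
theorem~\cite{H76}.
\end{remark}

Sections~\ref{s-sys} and~\ref{s-iter} set up the problem. Upper and lower
bounds are proved in Sections~\ref{s-upper} and~\ref{s-lower}, and
convergence is studied in Section~\ref{s-conv}. Examples follow in
Sections~\ref{s-MMH} and~\ref{s-other}. Section~\ref{s-disc} states what
remains open.

\section{Fast-Slow Systems in Complex Time}\label{s-sys}

Let $f$ and $g$ be holomorphic near $\Omega\times\{0\}$, where
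$\Omega\subset\C^{m+n}$ is open, and real for real arguments. For
polynomial systems we take $\Omega=\C^{m+n}$. The complex critical manifold
is
\[
 \cS=\{(y,z)\in\Omega:\ g(y,z,0)=0,\ \det D_zg(y,z,0)\ne0\}.
\]
Locally, $\cS$ is a graph $z=h_0(y)$. We use $y$ as a local coordinate on
$\cS$ and write $D$ for the derivative with respect to $y$. On $\cS$ we put
\[
 f_0=f(y,h_0,0),\qquad A=D_zg(y,h_0,0),\qquad
 \mu=\min\{|\lambda|:\lambda\in\operatorname{spec}A\}.
\]
The function $\mu$ is continuous and positive.

Whenever we refer to a slow manifold, we assume that $\cS$ contains a real
graph over a compact domain $K\subset\mathbf{R}^m$, on which the
eigenvalues of $A$ have negative real parts. By Fenichel's
theorem~\cite{Fen}, for small $\eps>0$ there is a function
$h_\eps\in C^1(K)$ whose graph $\cM_\eps$ is locally invariant, with
$h_\eps-h_0=\cO(\eps)$ uniformly. We fix any such family.

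For $\eta\ge0$, an \emph{$\eta$-path of length $r$} is a Lipschitz curve
$[0,r]\to\cS$ along which, almost everywhere,
\[
 \frac{dy}{d\sigma}=\xi(\sigma)\frac{f_0}{\mu}+w(\sigma),
 \qquad |\xi|\le1,\quad |w|\le\eta,
\]
with measurable $\xi\in\C$ and $w\in\C^m$. A $0$-path follows the reduced
equation $dy/d\tau=f_0$ along a curve in the complex $\tau$-plane whose
\emph{action} $\int\mu\,|d\tau|$ is at most $r$. For $p\in\cS$ we define
\[
 R(p)=\sup\{r:\ \mbox{the $0$-paths of length $r$ from $p$ lie in one
 compact subset of $\cS$}\}.
\]

\begin{remark}
If $n=1$, let $p(s)$ solve
\begin{equation}\label{stime}
 dy/ds=f_0/A,\qquad p(0)=p .
\end{equation}
The $0$-paths are the curves $p(s(\sigma))$ with $|ds/d\sigma|\le1$. Hence
$R(p)$ is the radius of the largest disc about $s=0$ on which $p(s)$ is
holomorphic with values in $\cS$.
\end{remark}

\begin{lemma}\label{l-dom}
Let $0<r_1<R(p)$. There exist $\eta,d_0>0$, a neighborhood $V$ of $p$, and
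a compact set $N\subset\cS$ with the following properties. The sets
$W(\sigma)$ of endpoints of $\eta$-paths of length $\sigma\le r_1$ starting
in $V$ increase with $\sigma$ and lie in $N$. If $q\in W(\sigma)$,
$0<d\le d_0$, and $\sigma+d\le r_1$, then $W(\sigma+d)$ contains the points
\begin{equation}\label{step}
 y(q)+d\,\bigl(\xi f_0(q)/\mu(q)+w\bigr),\qquad |\xi|\le1,\quad
 |w|\le\eta/2 .
\end{equation}
\end{lemma}

\begin{proof}
Paths may pause, so the sets increase. Let $N$ be a compact set whose
interior contains all $0$-paths of length $r_1$ from $p$. If no choice of
$\eta$ and $V$ works, there are $\eta_j$-paths of length $r_1$ in $N$, with
$\eta_j\to0$, whose initial points tend to $p$ and whose endpoints lie on
$\partial N$. Along a subsequence, the paths converge uniformly and the
functions $\xi_j$ converge weak-$*$. The limit is a $0$-path from $p$ to
$\partial N$, a contradiction. Finally, $f_0/\mu$ is uniformly continuous
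near $N$, so for small $d$ the segment from $q$ to the point~(\ref{step})
is an $\eta$-path of length $d$.
\end{proof}

\section{The Iterative Method}\label{s-iter}

Near a compact set $N\subset\cS$, and for small $P\in\C^{n\times m}$ and
$\eps\in\C$, the equation $g(y,z,\eps)=Pf(y,z,\eps)$ has a unique solution
$z=\Phi(y,P,\eps)$ near $h_0(y)$. It is holomorphic, and
$\Phi=h_0+\cO(|P|+|\eps|)$. The iteration is
$\ph_\ell=\Phi(y,\eps D\ph_{\ell-1},\eps)$. We say that $\ph_\ell$ is
\emph{defined} at a point if the arguments $\eps D\ph_k$, $k<\ell$, lie in
the domain of $\Phi$. It is then holomorphic in $(y,\eps)$ nearby.

Put $\delta_\ell=\ph_\ell-\ph_{\ell-1}$ and
\[
 B_\ell(y,z)=\int_0^1\bigl(D_zg-\eps(D\ph_\ell)D_zf\bigr)
 \bigl(y,\ph_{\ell+1}+x(z-\ph_{\ell+1}),\eps\bigr)\,dx .
\]
By the definition of $\ph_{\ell+1}$,
\begin{equation}\label{defect}
 g(y,z,\eps)-\eps(D\ph_\ell)f(y,z,\eps)=B_\ell(y,z)(z-\ph_{\ell+1}).
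\end{equation}
At $z=\ph_\ell$, the left member is the \emph{invariance defect} of
$\ph_\ell$. By Eq.~(\ref{iter}) it equals
$-\eps(D\delta_\ell)f(y,\ph_\ell,\eps)$, so
\begin{equation}\label{rec}
 B_\ell(y,\ph_\ell)\,\delta_{\ell+1}
 =\eps(D\delta_\ell)f(y,\ph_\ell,\eps),\qquad \ell\ge1 .
\end{equation}
Along a solution of Eq.~(\ref{sys}), Eq.~(\ref{defect}) shows that the
error $E_\ell=z-\ph_\ell(y)$ satisfies
\begin{equation}\label{err}
 \eps\dot E_\ell=B_\ell(y,z)\,(E_\ell-\delta_{\ell+1}).
\end{equation}
Let $h^{(1)}=A^{-1}((Dh_0)f_0-g_\eps)$, with $g_\eps$ evaluated at
$(y,h_0,0)$, and let $L\psi=A^{-1}(D\psi)f_0$. Since
$\delta_1=\eps h^{(1)}+\cO(\eps^2)$, Eq.~(\ref{rec}) gives, for fixed
$\ell$,
\begin{equation}\label{lead}
 \delta_\ell=\eps^\ell L^{\ell-1}h^{(1)}+\cO(\eps^{\ell+1}).
\end{equation}

The next lemma says that a fixed number of steps acts like an operator with
constant coefficients, however large $\ell$ may be.

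\begin{lemma}\label{l-block}
Fix a compact set $N\subset\cS$, an integer $J\ge1$, and $\rho>0$. There is
a constant $C_J\ge1$ such that the following holds for all small
$\eps\in\C\setminus\{0\}$, all $q\in N$, and all $\ell\ge1$. Suppose that
$\ph_\ell$ is defined on the ball $|y-y(q)|<\rho|\eps|$ and that
$|\ph_\ell-h_0|\le|\eps|^{1/2}$ and $|\delta_\ell|\le M$ there. Then
$\ph_{\ell+J}$ is defined at $q$, $|\delta_{\ell+j}(q)|\le C_JM$ for
$0\le j\le J$, and
\[
 \bigl|\delta_{\ell+J}(q)-A(q)^{-J}(\eps f_0(q)\cdot D)^J\delta_\ell(q)\bigr|
 \le C_J|\eps|^{1/2}M .
\]
\end{lemma}

\begin{proof}
Use the variable $\zeta=(y-y(q))/\eps$, so that $\eps D=D_\zeta$. If
$\ph_k-h_0=\cO(|\eps|^{1/2})$ on a ball in $\zeta$, then
$D_\zeta\ph_k=\cO(|\eps|^{1/2})$ on a smaller ball, by Cauchy's estimate.
There $\ph_{k+1}$ is defined, and $\ph_{k+1}-h_0=\cO(|\eps|^{1/2})$. We
repeat this $J$ times, reducing the radius by $\rho/(2J)$ each time. On
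$|\zeta|<\rho/2$ we obtain, for $\ell\le k<\ell+J$,
\[
 B_k(y,\ph_k)=A(q)+\cO(|\eps|^{1/2}),\qquad
 f(y,\ph_k,\eps)=f_0(q)+\cO(|\eps|^{1/2}).
\]
By Eq.~(\ref{rec}), $\delta_{k+1}$ is obtained from $\delta_k$ by applying
$A(q)^{-1}f_0(q)\cdot D_\zeta$ plus a first-order operator with holomorphic
coefficients of size $\cO(|\eps|^{1/2})$. Another $J$ Cauchy estimates give
both conclusions. All constants depend only on $N$, $J$, and $\rho$.
\end{proof}

\section{Asymptotics of the Iterates --- Upper Bounds}\label{s-upper}

The first theorem requires no stability assumption.

\begin{theorem}\label{t-upper}
Let $p\in\cS$, $0<r<r_1<R(p)$, and $0<\theta<1$, and let $W(\sigma)$ be as
in Lemma~\ref{l-dom}. There is a constant $C$ such that, for all small
$\eps\in\C\setminus\{0\}$, all $\sigma\in[0,r]$, and
$1\le\ell\le2+\e\theta(r-\sigma)/|\eps|$, the iterate $\ph_\ell$ is defined
on $W(\sigma)$ and satisfies there
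\[
 |\delta_\ell|\le C|\eps|\theta^\ell,\qquad
 |\ph_\ell-h_0|+|\eps D\ph_\ell|\le C|\eps| .
\]
In particular, the invariance defect of $\ph_\ell$ is
$\cO(|\eps|^2\theta^\ell)$ near $p$, uniformly for
$1\le\ell\le\e\theta r/|\eps|$.
\end{theorem}

\begin{proof}
Choose $\theta_1<\theta$ with $\theta_1r_1>\theta r$. The matrices
$\mu A^{-1}$ are bounded on $N$ and have spectral radius one. Their Schur
decompositions give $\|(\mu A^{-1})^J\|=\cO(J^{n-1})$, uniformly on $N$.
Since $J!(\e/J)^J\le\e\sqrt J$, we can fix $J$ so large that
\begin{equation}\label{J}
 \|(\mu A^{-1})^J\|\,J!\,(\e\theta_1/J)^J\le\tfrac12\theta^J
 \quad\mbox{on }N .
\end{equation}
Put $d=J|\eps|/(\e\theta_1)$, $\rho=\eta J/(2\e\theta_1)$, and
$W_i=W(r_1-id)$ for $id\le r_1$. Choose $C_1$ with
$|\delta_1|\le C_1|\eps|$ on $N$, and let $C_2=C_1C_J\theta^{-J-1}$. We
claim that $\ph_{1+iJ}$ is defined on $W_i$ and that
\begin{equation}\label{ind}
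 |\delta_{1+iJ}|\le M_i:=C_1|\eps|\theta^{iJ},\qquad
 |\delta_k|\le C_2|\eps|\theta^k\quad(1\le k\le1+iJ)
\end{equation}
there. This is true for $i=0$.

Assume the claim for $i$, and let $\ell=1+iJ$ and $q\in W_{i+1}$. Summing
the estimates~(\ref{ind}), we find
$|\ph_\ell-h_0|\le C_2|\eps|/(1-\theta)\le|\eps|^{1/2}$ on $W_i$. By
Lemma~\ref{l-dom}, $W_i$ contains the ball of radius $\rho|\eps|$ about
$q$, so Lemma~\ref{l-block} applies with $M=M_i$. The set $W_i$ also
contains the disc $y(q)+\tau f_0(q)$, $|\tau|\le d/\mu(q)$. Cauchy's
estimate on this disc gives
\[
 |(\eps f_0(q)\cdot D)^J\delta_\ell(q)|
 \le J!\,\bigl(\e\theta_1\mu(q)/J\bigr)^JM_i .
\]
With Eq.~(\ref{J}), it follows that
$|\delta_{\ell+J}(q)|\le(\frac12\theta^J+C_J|\eps|^{1/2})M_i\le M_{i+1}$
for small $\eps$. The intermediate differences are at most $C_JM_i$. This
proves the claim for $i+1$.

Given $\sigma\le r$, take $i=\lfloor(r_1-\sigma)/d\rfloor-1$. Then $W_i$
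contains the ball of radius $\rho|\eps|$ about each point of $W(\sigma)$,
and for small $\eps$,
\[
 1+iJ\ge\e\theta_1(r_1-\sigma)/|\eps|-2J\ge2+\e\theta(r-\sigma)/|\eps| .
\]
The bounds on $\delta_\ell$ and $\ph_\ell-h_0$ follow from
Eq.~(\ref{ind}), and the bound on $\eps D\ph_\ell$ follows from Cauchy's
estimate on these balls. Cauchy's estimate on $V=W(0)$ bounds
$D\delta_\ell$, and hence the defect.
\end{proof}

To pass from the defect to the distance from $\cM_\eps$, we must control
the errors that are carried in from earlier parts of a trajectory.

\begin{theorem}\label{t-dist}
Let $y_0$ be interior to $K$, $p=(y_0,h_0(y_0))$, $0<r<R(p)$, and
$0<\theta<1$. Suppose that the reduced trajectory through $y_0$, followed
backward in real time until its action equals $r$, stays in the interior of
$K$. Let $\kappa>0$ be such that all eigenvalues of $A$ satisfy
$\operatorname{Re}\lambda<-\kappa\mu$ on this arc. Then
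\[
 |\ph_\ell(y)-h_\eps(y)|\le C\eps\,\theta^{\kappa\ell},
 \qquad 0\le\ell\le\e\theta r/\eps,
\]
for all real $y$ near $y_0$ and all small $\eps>0$.
\end{theorem}

Necessarily $\kappa<1$. If the eigenvalues are real, every $\kappa<1$ is
admissible.

\medskip
\begin{proof}
Follow the solution on $\cM_\eps$ backward from $y$, and parametrize it by
its action $\sigma\in[0,r]$. For $y$ near $y_0$ and small $\eps$, it stays
near the given arc. Since $dy/d\sigma=-f_0/\mu+\cO(\eps)$, it defines an
$\eta$-path, so its point with parameter $\sigma$ lies over $W(\sigma)$.

Put $\sigma_k=(\ell-k)\eps/(\e\theta)$ for $0\le k\le\ell$. We measure the
error by $E=E_k$ while $\sigma$ decreases from $\sigma_k$ to
$\sigma_{k+1}$. On this interval Theorem~\ref{t-upper} applies to
$\ph_{k+1}$ and gives $|\delta_{k+1}|\le C\eps\theta^{k+1}$ and
$B_k=A+\cO(\eps)$. In the variable $x=-\sigma/\eps$, the interval has
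length $1/(\e\theta)$, and Eq.~(\ref{err}) reads
\[
 dE/dx=\bigl(A/\mu+\cO(\eps)\bigr)(E-\delta_{k+1}).
\]
At $\sigma_{k+1}$, $E$ jumps by $-\delta_{k+1}$. Initially,
$E_0=\cO(\eps)$.

By compactness, there is an $X>0$ with
$\|\exp(XA/\mu)\|\le\frac12\e^{-\kappa X}$ near the arc. On an $x$-interval
of length $X$, the coefficient matrix is constant up to $o(1)$, so the
homogeneous evolution over that interval has norm at most
$\e^{-\kappa X}$. The evolution from $\sigma$ to $0$ therefore has norm at
most $C\e^{-\kappa\sigma/\eps}$. Variation of constants gives
\[
 |\ph_\ell(y)-h_\eps(y)|
 \le C\eps\sum_{k=0}^{\ell}\theta^k\e^{-\kappa(\ell-k)/(\e\theta)}
 \le C\eps\sum_{k=0}^{\ell}\theta^{k+\kappa(\ell-k)},
\]
because $\log(1/\theta)\le1/(\e\theta)$. The last sum is at most
$\theta^{\kappa\ell}/(1-\theta^{1-\kappa})$.
\end{proof}

\section{Asymptotics of the Iterates --- Lower Bounds}\label{s-lower}

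A lower bound requires that the singularity at distance $R=R(p)$ be
visible in the iterates. In view of Eq.~(\ref{lead}), put
$c_\ell=(L^{\ell-1}h^{(1)})(p)/\ell!$. We use the following condition.
\begin{description}
\item[(G)] $R<\infty$, and there is an increasing sequence $\ell_j$ with
$\ell_{j+1}/\ell_j\to1$ and $|c_{\ell_j}|^{1/\ell_j}\to1/R$.
\end{description}
For planar polynomial systems, this condition has a simple meaning.

\begin{lemma}\label{l-G}
Let $m=n=1$, let $f$ and $g$ be polynomials, and let $R<\infty$. If the
function $\psi(s)=h^{(1)}(p(s))$ has a singularity on the circle $|s|=R$,
then \textup{(G)} holds.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the compact Riemann surface of the component of
$g(y,z,0)=0$ through $p$. On $\mathcal X$, $h^{(1)}$ is a meromorphic
function and $ds=A\,dy/f_0$ is a nonzero meromorphic form. The poles of
$ds$ are at infinite distance in the metric $|ds|$. Hence, as $s$ tends
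radially to a point $s_*$ of the circle, $p(s)$ tends to a point of
$\mathcal X$ that is not a pole of $ds$. There $s-s_*$ is a power of a
local coordinate, so $\psi$ has a convergent Puiseux expansion at $s_*$.
Thus $\psi$ has finitely many singularities on the circle, all algebraic.

By Darboux's theorem~\cite[Theorem~8.4]{Sz}, the Taylor coefficients of
$\psi$ have the form
$\psi_\ell=\ell^\alpha R^{-\ell}(\sum_{i=1}^Mb_i\zeta_i^\ell+o(1))$, with
$M\ge1$, $b_i\ne0$, and distinct $\zeta_i$ of modulus one. The Vandermonde
matrix of the $\zeta_i$ is invertible, so among any $M$ consecutive indices
there is one for which the sum exceeds a fixed positive constant in
modulus. Since $L=d/ds$ along $p(s)$, we have $c_\ell=\psi_{\ell-1}/\ell$,
and (G) follows.
\end{proof}

Condition (G) concerns the limit $\eps\ell\to0$. The next lemma transfers
it to $\eps\ell$ of order one. Define
\[
 u_\ell(t)=\frac1\ell\log\bigl|(\e R/t)^\ell\,
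 \delta_\ell|_{p,\ \eps=t/\ell}\bigr| .
\]

\begin{lemma}\label{l-sub}
Assume \textup{(G)}. For $\gamma>0$ and $0<T<\e R$, the measure of the set
$\{t\in[0,T]:u_{\ell_j}(t)\le-\gamma\}$ tends to zero as $j\to\infty$.
\end{lemma}

\begin{proof}
Fix $T'\in(T,\e R)$. For $T'/\e<r<R$, apply Theorem~\ref{t-upper} with
$\theta=T'/(\e r)$. For large $\ell$, $\delta_\ell$ is holomorphic in
$|\eps|\le T'/\ell$, and it is divisible by $\eps^\ell$. Hence $u_\ell$ is
subharmonic in $|t|\le T'$. On $|t|=T'$ we have
$u_\ell\le\log(R/r)+o(1)$. Letting $r\uparrow R$, we see that the maximum
$M_\ell$ of $u_\ell$ on the disc satisfies $\limsup M_\ell\le0$. By
Eq.~(\ref{lead}) and Stirling's formula,
$u_\ell(0)=\log(R|c_\ell|^{1/\ell})+o(1)$. Thus, along the sequence
$\ell_j$, both $u_\ell(0)$ and $M_\ell$ tend to zero.

Suppose that the set in question has measure at least $\alpha>0$ along a
subsequence. The function $v=u_\ell-M_\ell\le0$ is eventually at most
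$-\gamma/2$ on this set. The Poisson formula for the upper half-disc gives
$v\le-c\alpha\gamma$ on the arc $|t|=T'/2$, $\pi/4\le\arg t\le3\pi/4$, with
$c>0$ independent of $\ell$. The mean value inequality then gives
$v(0)\le-c\alpha\gamma/4$, a contradiction.
\end{proof}

A set $\mathcal E\subset(0,\infty)$ has \emph{density zero} if
$\mathcal E\cap(0,x)$ has measure $o(x)$ as $x\downarrow0$. Let
$\omega(t)=t\log(t/\e R)$, with $\omega(0)=0$, so that
\[
 (\eps\ell/\e R)^\ell=\e^{\omega(\eps\ell)/\eps}.
\]
The minimum of $\omega$ is $\omega(R)=-R$.

Given $T<\e R$ and $\gamma_1>0$, there are an $r<R$ and a finite set of
values $\theta\in(0,1)$ such that every $t\in[0,T]$ satisfies, for one of
these values,
\begin{equation}\label{grid}
 t\le\e\theta r,\qquad t\log\theta\le\omega(t)+\gamma_1 .
\end{equation}
Indeed, if $\theta$ is the least positive multiple of $\theta_0$ with
$t\le\e\theta r$, then
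$t\log\theta\le\omega(t)+T\log(R/r)+\e r\theta_0$. It suffices to take $r$
close to $R$ and $\theta_0$ small.

\begin{theorem}\label{t-lower}
Let $y_0$ be interior to $K$, and assume \textup{(G)} at
$p=(y_0,h_0(y_0))$. For every real neighborhood $I$ of $y_0$ and every
$\gamma\in(0,\e R)$, there is a set $\mathcal E$ of density zero such that
\[
 \sup_I|\ph_\ell-h_\eps|\ge(\eps\ell/\e R)^\ell\,\e^{-\gamma/\eps},
 \qquad 0\le\ell\le(\e R-\gamma)/\eps,
\]
for all small $\eps\notin\mathcal E$. The supremum is taken over the points
of $I$ at which both functions are defined.
\end{theorem}

\begin{proof}
We use the two-constants theorem~\cite[Section~4.3]{Ran}, applied to one
coordinate after another. It yields a $\beta\in(0,1)$, depending only on
$m$, with the following property. If $F$ is holomorphic on a polydisc $U$
with real center, $|F|\le M$ on $U$, and $|F|\le M'\le M$ at the real
points of $\frac12U$, then $|F|\le M^{1-\beta}M'^{\beta}$ on $\frac14U$.

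Put $T=\e R-\gamma/2$ and $\gamma_1=\beta\gamma/8$. By
Theorem~\ref{t-upper} and Eq.~(\ref{grid}), there is a polydisc $U$
centered at $y_0$, whose real part lies in $I$ and in the interior of $K$,
on which
\[
 |\delta_{\ell+1}|\le\Theta_\ell:=\e^{(\omega(\eps\ell)+\gamma_1)/\eps},
 \qquad 0\le\ell\le T/\eps,
\]
for small $\eps$. Suppose that the assertion fails for some pair
$(\eps,\ell)$ with $\eps$ small. With $w=\e^{-\gamma/(2\eps)}$, we then
have $|h_\eps-\ph_\ell|\le w^2\Theta_\ell$ at the real points of $U$.

\noindent\textbf{Step 1.} \emph{The next difference is too small.}
Integrate Eq.~(\ref{err}) over a time $w$ along the solution on $\cM_\eps$
that starts at a real point $y\in\frac12U$. This gives
$|\int_0^wB_\ell\delta_{\ell+1}\,d\tau|\le Cw^2\Theta_\ell$. On this
interval, $B_\ell=A(y)+o(1)$, and $\delta_{\ell+1}$ varies by
$\cO(w\Theta_\ell)$, by Cauchy's estimate. Hence
$|\delta_{\ell+1}(y)|\le Cw\Theta_\ell$. The two-constants theorem gives
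\begin{equation}\label{deficit}
 |\delta_{\ell+1}|\le Cw^\beta\Theta_\ell
 =C\e^{(\omega(\eps\ell)-3\beta\gamma/8)/\eps}\quad\mbox{on }\tfrac14U .
\end{equation}

\noindent\textbf{Step 2.} \emph{So are many later differences.}
The coefficients $B_k^{-1}$ and $f$ in Eq.~(\ref{rec}) are uniformly
bounded on $U$ for $k\le T/\eps$. By Cauchy's estimate, the supremum of
$|\delta_k|$ does not increase from one step to the next if we reduce the
radius of the polydisc by a suitable fixed multiple of $\eps$. Hence there
is a $\nu\in(0,\gamma/2)$, independent of $\eps$ and $\ell$, such that the
bound~(\ref{deficit}) holds for $\delta_k(y_0)$ whenever
$\ell<k\le\ell+\nu/\eps$. We decrease $\nu$ so that $\omega$ varies by at
most $\beta\gamma/8$ on subintervals of $[0,T]$ of length $\nu$. Then
\begin{equation}\label{bad}
 \eps k\le T\quad\mbox{and}\quad u_k(\eps k)\le-\beta\gamma/(8T)
\end{equation}
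for all $k$ with $\ell<k\le\ell+\nu/\eps$.

\noindent\textbf{Step 3.} \emph{This happens for few $\eps$.}
Let $x$ be small and $\eps\in[x/2,x]$. Since $\ell_{j+1}/\ell_j\to1$, we
can select a member of the sequence $\ell_j$ in each of the intervals
\[
 \bigl(i\nu/(4x),\ (i+1)\nu/(4x)\bigr],\qquad 1\le i\le8T/\nu .
\]
The interval $(\ell,\ell+\nu/\eps]$ has length at least $\nu/x$ and lies in
$[0,2T/x]$, so it contains a selected index $k$. By Lemma~\ref{l-sub}, the
set of $\eps$ satisfying Eq.~(\ref{bad}) for this $k$ has measure
$o(1/k)=o(x)$. The number of selected indices is bounded independently of
$x$. The exceptional values in $[x/2,x]$ therefore lie in a set of measure
$o(x)$. Summation over dyadic intervals completes the proof.
\end{proof}

The upper and lower bounds combine into a single law.

\begin{corollary}\label{c-law}
Assume \textup{(G)} at $p=(y_0,h_0(y_0))$. Suppose that the backward
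reduced trajectory through $y_0$ stays in the interior of $K$ until its
action equals $R$, and that the eigenvalues of $A$ are real along it. For
each $\gamma\in(0,\e R)$, each sufficiently small neighborhood $I$ of
$y_0$, and all small $\eps$ outside a set of density zero,
\[
 \e^{-\gamma/\eps}\le\frac{\sup_I|\ph_\ell-h_\eps|}{(\eps\ell/\e R)^\ell}
 \le\e^{\gamma/\eps},\qquad 0\le\ell\le(\e R-\gamma)/\eps .
\]
The upper bound holds for all small $\eps$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{t-lower}. For the upper bound, use
Theorem~\ref{t-dist} with the values of $\theta$ from Eq.~(\ref{grid}).
Since $\omega\ge-R$, we have
$\kappa t\log\theta\le\omega(t)+\gamma_1+(1-\kappa)R$. Take $\gamma_1$
small and $\kappa$ close to one.
\end{proof}

On the exponential scale, the error thus decreases until
$\ell\approx R/\eps$, where it equals $\e^{-R/\eps}$. It then increases,
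and all exponential accuracy is lost as $\ell$ approaches $\e R/\eps$.

\section{Convergence at Fixed $\eps$}\label{s-conv}

We now fix an arbitrary $\eps>0$ and consider planar systems with
\[
 f=f_1(y)z+f_2(y),\qquad g=g_1(y)z+g_2(y),\qquad
 \Delta:=f_1g_2-f_2g_1\not\equiv0,
\]
where the $f_i$ and $g_i$ are polynomials. The iteration is explicit,
\begin{equation}\label{mob}
 \ph_{\ell+1}=\frac{\eps f_2\ph_\ell'-g_2}{g_1-\eps f_1\ph_\ell'} .
\end{equation}
We allow any rational function $\ph_0$ for which no denominator vanishes
identically. All iterates are then rational. With $G=g/(\eps f)$, the
invariance equation and the iteration become
\[
 h'=G(y,h)\qquad\mbox{and}\qquad\ph_\ell'=G(y,\ph_{\ell+1}).
\]
Read backward, the method is thus a Picard iteration. This observation
allows us to continue convergence along paths.

\begin{theorem}\label{t-rigid}
Suppose that, for one $y_0\in\C$, the sequence $\ph_\ell(y_0)$ converges to
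a finite limit $z_0$ with $f(y_0,z_0)\ne0$. Then the solution of
$h'=G(y,h)$, $h(y_0)=z_0$, is a rational function.
\end{theorem}

\begin{proof}
Call a piecewise smooth path from $y_0$ \emph{regular} if $h$ continues
holomorphically along it with $f(y,h)\ne0$.

\noindent\textbf{Step 1.} \emph{Convergence spreads along regular paths.}
Fix a regular path, and put $H(y,v)=G(y,h+v)-G(y,h)$. By compactness, there
are constants $\rho,v_0,\Lambda>0$, with $\rho\Lambda\le\frac12$, such that
for each point $y_1$ of the path, $H$ is holomorphic and
$\Lambda$-Lipschitz in $v$ for $|y-y_1|\le\rho$ and $|v|\le v_0$.

Suppose that $v_\ell=\ph_\ell-h$ tends to zero at $y_1$. Take $k$ so large
that $m_k=\sup_{\ell\ge k}|v_\ell(y_1)|\le v_0/2$. Consider the sequences
$(\psi_\ell)_{\ell\ge k}$ of holomorphic functions on $|y-y_1|<\rho$ that
are bounded by $2m_k$. In the supremum norm, the map
\[
 (\psi_\ell)_{\ell\ge k}\mapsto
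 \Bigl(v_\ell(y_1)+\int_{y_1}^yH(x,\psi_{\ell+1}(x))\,dx\Bigr)_{\ell\ge k}
\]
is a contraction of this set into itself. Its fixed point has the same
values at $y_1$ as $(v_\ell)$ and satisfies the same equations,
$v_\ell'=H(y,v_{\ell+1})$. By induction on the order, simultaneously for
all $\ell\ge k$, the Taylor coefficients at $y_1$ agree. Hence
$|v_\ell|\le2m_k$ on the disc for $\ell\ge k$, and $\ph_\ell\to h$
uniformly there.

Finitely many such steps cover the path. The $\ph_\ell$ are single-valued,
so \emph{all regular paths with the same endpoint yield the same germ of
$h$}. We may also move $y_0$ slightly to avoid any given finite set.

\noindent\textbf{Step 2.} \emph{The case $f_1\not\equiv0$.}
Let $\Sigma$ be the zero set of $f_1\Delta$. The function $w=h+f_2/f_1$
satisfies
\[
 w'=P+\frac Qw,\qquad P=\Bigl(\frac{f_2}{f_1}\Bigr)'+\frac{g_1}{\eps f_1},
 \quad Q=\frac{\Delta}{\eps f_1^2}.
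\]
Suppose that a path in $\C\setminus\Sigma$ first ceases to be regular at
$y_1$. Along the path, $w'$ is bounded wherever $|w|\ge1$, so $w$ is
bounded. Then $(w^2)'=2Pw+2Q$ is bounded, and $w^2$ has a limit at $y_1$.
This limit must be zero, for otherwise the path would remain regular.

Since $Q(y_1)\ne0$, the equation $dy/dw=w/(Pw+Q)$ is regular at
$(y,w)=(y_1,0)$. A local first integral is constant along our solution, so
the solution lies on the integral curve through this point,
\[
 y-y_1=\frac{w^2}{2Q(y_1)}+\cO(w^3).
\]
Continuation around a small circle about $y_1$ is therefore regular and
changes the germ of $w$. This contradicts Step~1.

Thus all paths in $\C\setminus\Sigma$ are regular, and $w$ is holomorphic
and single-valued there. Integrating the inequality $|w'|\le|P|+|Q|$, valid
where $|w|\ge1$, along rays, we see that $w$ grows at most like a power at
each point of $\Sigma$ and at infinity. Hence $w$ and $h$ are rational.

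\noindent\textbf{Step 3.} \emph{The case $f_1\equiv0$.}
The equation for $h$ is linear, so all paths that avoid the zeros of $f_2$
are regular. Off these zeros, $h$ is single-valued and is the locally
uniform limit of the $\ph_\ell$. In a local coordinate $x$ centered at a
zero of $f_2$ or at infinity,
\[
 dh/dx=\alpha_1h+\alpha_2,\qquad
 \ph_{\ell+1}=(d\ph_\ell/dx-\alpha_2)/\alpha_1,
\]
with meromorphic $\alpha_1\not\equiv0$ and $\alpha_2$. If $\alpha_1$ has at
most a simple pole, Gronwall's inequality along rays shows that $h$ grows
at most like a power. Otherwise, the orders of the poles of the $\ph_\ell$
at $x=0$ are bounded. All finite poles of the $\ph_\ell$ lie among the
poles of $\ph_0$ and the zeros of $g_1$, so the maximum principle on a
small fixed disc shows that $h$ has at most a pole. Again, $h$ is rational.
\end{proof}

If $f$ vanishes at a point of an invariant graph, then so does $g$, and the
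point is an equilibrium. We therefore have the following consequence.

\begin{corollary}\label{c-div}
Suppose that the invariance equation has no rational solution. If $z=h(y)$
is a $C^1$ invariant graph and $(y_0,h(y_0))$ is not an equilibrium, then
$\ph_\ell(y_0)$ does not converge to $h(y_0)$.
\end{corollary}

\section{The Michaelis--Menten--Henri Mechanism}\label{s-MMH}

In the scaling of Ref.~\cite{KK}, the equations are
\[
 \dot y=-y+(y+c)z,\qquad \eps\dot z=y-(y+a)z,\qquad c=a-b,\quad a>b>0 .
\]
The only equilibrium is the origin, $\Delta=-by$, and
\[
 h_0=\frac y{y+a},\quad f_0=-\frac{by}{y+a},\quad A=-(y+a),\quad
 h^{(1)}=\frac{aby}{(y+a)^4}.
\]

\begin{theorem}\label{t-MMH}
\textup{(i)} At every $y>0$, condition \textup{(G)} holds with
\[
 R(y)=\frac1b\sqrt{\pi^2a^4+
 \Bigl(\tfrac12(y+a)(y+3a)+a^2\log\frac ya\Bigr)^2}.
\]
\textup{(ii)} Let $I\subset(0,\infty)$ be a compact interval of positive
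length, $R_I=\min_IR$, and $0<\gamma<(\e-1)R_I$. Let $K=[0,Y]$ with $Y$
sufficiently large, and let $\ph_0=h_0$. As $\eps\downarrow0$ outside a set
of density zero,
\[
 \min_{\ell\le(\e R_I-\gamma)/\eps}\ \sup_I|\ph_\ell-h_\eps|
 =\e^{-(R_I+o(1))/\eps}.
\]
\textup{(iii)} Let $\eps>0$ be arbitrary and $\ph_0$ any rational function.
If $z=h(y)$ is a $C^1$ invariant graph near a point $y_0>0$, then
$\ph_\ell(y_0)$ does not converge to $h(y_0)$.
\end{theorem}

\begin{proof}
(i) Equation~(\ref{stime}) gives $ds=(y+a)^2dy/(by)$. Up to a constant,
\[
 s=\bigl(\tfrac12y^2+2ay+a^2\log y\bigr)/b .
\]
On the Riemann sphere, $ds$ has poles at $0$ and $\infty$ and vanishes only
at $-a$. As in the proof of Lemma~\ref{l-G}, the inverse function $y(s)$
can be continued along any path until $y$ reaches $-a$. This can happen
only at the points
\[
 s_k=\frac{a^2}b\Bigl(\log a-\frac32+(2k+1)\pi i\Bigr),\qquad
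 k\in\mathbf Z .
\]
Hence $y(s)$ is holomorphic in the strip $|\operatorname{Im}s|<\pi a^2/b$,
and $R(y)\ge|s(y)-s_0|$.

Far to the left in the strip, $y(s)$ is the small solution of
$y\exp((\frac12y^2+2ay)/a^2)=\exp(bs/a^2)$, so it is negative on the upper
boundary. As $s$ moves to the right along this boundary, $y$ decreases
through real values and reaches $-a$ exactly at $s_0$. The segment from
$s(y)$ to $s_0$ lies in the strip, except for its endpoint. Therefore
$R(y)=|s(y)-s_0|$, which is the stated formula. Since $h^{(1)}$ has a pole
at $-a$, Lemma~\ref{l-G} gives (G).

(ii) Backward reduced trajectories move to the right, so for large $Y$ they
accumulate the action $R_I$ inside $K$. Theorem~\ref{t-dist}, with
$\theta=1/\e$, $r$ close to $R_I$, and $\kappa$ close to one, gives the
upper bound by compactness. For the lower bound, apply
Theorem~\ref{t-lower} at interior points of $I$ where $R$ is close to
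$R_I$, with smaller and smaller values of $\gamma$. The resulting countably
many exceptional sets, each restricted to a sufficiently small interval
$(0,x_j)$, have a union of density zero.

(iii) No denominator in Eq.~(\ref{mob}) vanishes identically. Indeed,
$g_1/(\eps f_1)$ has a nonzero residue at $-c$ and is therefore not the
derivative of a rational function. By Corollary~\ref{c-div}, it remains to
exclude rational solutions $h$ of the invariance equation. For such a
solution, $w=(y+c)h-y$ satisfies
\begin{equation}\label{w}
 \eps w\bigl[(y+c)w'-w+c\bigr]=-(y+c)\bigl[by+(y+a)w\bigr].
\end{equation}
At a pole of $w$ of order $j$, the left member has a pole of order $2j+1$,
or of order $2j$ if the pole is at $-c$. The right member has a pole of
order at most $j$. So $w$ is a polynomial, and by Eq.~(\ref{w}) it divides
$y(y+c)$.

If $w$ is a nonzero constant, the left member is constant and the right
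member is not. If $w$ has degree one, the left member has degree at most
one and the right member has degree three. If $w=\alpha y(y+c)$ with
$\alpha\ne0$, Eq.~(\ref{w}) reduces to
\[
 \eps\alpha\bigl[\alpha(y+c)^2+c\bigr]=-b-\alpha(y+c)^2-\alpha b(y+c).
\]
The coefficient of $y+c$ gives $\alpha b=0$, a contradiction.
\end{proof}

\begin{remark}
The minimum of $R$ is $\pi a^2/b$, attained at $y\approx0.16\,a$. On an
interval containing this point, the optimal error is
$\exp(-(\pi a^2/b+o(1))/\eps)$, reached after about $\pi a^2/(b\eps)$
steps. For $a=1$, $b=\frac12$, and $\eps=0.1$, the leading term of the
exponent is about $-63$. This suggests why the iteration can appear to
converge in computations.
\end{remark}

\section{The Lindemann and Davis--Skodje Models}\label{s-other}

The Lindemann mechanism~\cite{F88,CS11} can be written as
\[
 \dot y=-y^2+kyz,\qquad \dot z=y^2-(1+ky)z,\qquad k>0 .
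\]
Section~\ref{s-conv} applies with $\eps=1$ and $\Delta=-y^2$. The residue
of $g_1/f_1$ at the origin shows that the iteration is defined for every
rational $\ph_0$. The invariance equation is
\[
 h'(kyh-y^2)=y^2-(1+ky)h .
\]
At a pole of $h$ of order $j$, the left member has a pole of order at least
$2j$ and the right member one of order at most $j$. For a polynomial of
degree $j\ge2$, the two members have degrees $2j$ and $j+1$. If $h$ is
affine, the constant and linear terms force $h=0$, which is not a solution.
By Corollary~\ref{c-div}, the iteration converges to the slow manifold at
no point $y>0$, for any $k$ and any rational $\ph_0$.

The model of Davis and Skodje~\cite{DS},
\[
 \dot y=-y,\qquad \eps\dot z=-z+\frac y{1+y}-\frac{\eps y}{(1+y)^2},
\]
has the exact slow manifold $h_0=y/(1+y)$, and all iterates equal $h_0$.
Here $R(y)=(\pi^2+\log^2y)^{1/2}$ is finite, but $h^{(1)}=0$. Condition (G)
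can therefore not be omitted from Theorem~\ref{t-lower}. Multiplying both
right members by $(1+y)^2$ does not change the iteration, so the example
also shows that the rational limit in Theorem~\ref{t-rigid} does occur.

\section{Discussion}\label{s-disc}

\subsection{Other Initial Functions}
The proofs in Section~\ref{s-upper} use only that $\ph_0$ is holomorphic,
and that $\ph_0-h_0=\cO(\eps)$, near the relevant compact subset of $\cS$.
They apply, for example, when the iteration starts from a truncated
expansion of the slow manifold or of the ILDM.

\subsection{Remaining Questions}
Our results stop short of a complete description in four respects. First,
we have not removed the exceptional set in Theorem~\ref{t-lower}, even for
the MMH mechanism. Second, the lower bound covers only $\eps\ell<\e R$. For
larger $\ell$, Theorem~\ref{t-rigid} excludes convergence, but it does not
exclude an isolated iterate that happens to be very accurate. Third, for
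nonreal fast eigenvalues, the factor $\kappa$ in Theorem~\ref{t-dist} may
leave a gap between the upper and lower bounds on the distance to
$\cM_\eps$. Finally, Theorem~\ref{t-rigid} relies on the iterates being
single-valued and the system being planar. We do not know whether
convergence forces an algebraic slow manifold for general polynomial
systems.

\end{document}
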